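\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\s}{\mathbf s}
\newcommand{\db}{\bar\partial}
\newcommand{\Icb}{\bar\partial^{-1}}
\newcommand{\dkb}{\partial_{\bar k}}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An Elementary Proof of the Nonlinear Plancherel Theorem for the Defocusing Davey-Stewartson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nachman, Regev and Tataru that the scattering transform of the defocusing Davey-Stewartson II equation is a norm-preserving symplectic involution of $L^2(\R^2)$, bi-Lipschitz on bounded sets and pointwise dominated by the maximal function of the Fourier transform. Their concentration compactness argument is replaced by a pointwise bound for an integrating factor and the Hardy-Littlewood-Sobolev inequality. The scattering theory of Schwartz potentials is not needed. All constants are at most $A\exp(A\|q\|_{L^2}^2)$, and for the underlying d-bar estimate this form of growth is optimal.
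\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

The Davey-Stewartson systems are two-dimensional Schr\"odinger equations with a nonlocal cubic term, which come from the theory of water waves. One of the completely integrable members of the family is the defocusing DSII equation
\begin{equation}\label{DSII}
i\partial_t q+2(\db^2+\partial^2)q+q(r+\ol r)=0,\qquad \db r+\partial(|q|^2)=0 .
\end{equation}
We identify $\R^2$ with $\C$ through $z=x_1+ix_2$, and write $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$, $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. The symbols $dz$, $dk$ denote area measure, and $\|\cdot\|_p$ is the norm of $L^p(\C)$.

The flow \eqref{DSII} is linearized by a nonlinear Fourier transform $\cS$, the Scattering Transform. Nachman, Regev and Tataru \cite{NRT} proved a Plancherel theorem for $\cS$ on the whole of $L^2$. From it they deduced large data global well-posedness for \eqref{DSII} and a uniqueness theorem for the Calder\'on problem. The purpose of this paper is to prove their Plancherel theorem, and the d-bar estimate behind it, by elementary means.

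\subsection{The Scattering Transform}
We keep the normalizations of \cite{NRT}. Let
\[
e_k(z)=e_z(k)=e^{i(zk+\ol{zk})},\qquad \hat f(k)=\frac i\pi\int e_{-k}(z)f(z)\,dz ,
\]
so that $f\mapsto\hat f$ is unitary on $L^2$. The Jost solutions of a potential $q\in L^2$ are defined by
\begin{equation}\label{jost}
\db m_\pm=\pm e_{-k}q\,\ol{m_\pm},\qquad m_\pm(\cdot,k)-1\in L^4 ,
\end{equation}
and its scattering transform by
\begin{equation}\label{defS}
\cS q(k)=\frac1{2\pi i}\int e_k(z)\ol{q(z)}\big(m_+(z,k)+m_-(z,k)\big)\,dz .
\end{equation}
We will see that \eqref{jost} has unique solutions for a.e.\ $k$. As with the Fourier transform, the integral \eqref{defS} is the limit in $L^2(dk)$ of the integrals over $|z|<N$.

The main obstacle is to solve equations such as \eqref{jost} with bounds that depend on $q$ only through its norm. The following is \cite[Theorem 1.1]{NRT}, with an explicit constant. In both theorems below,
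\[
C(R)=Ae^{AR^2},\qquad A\text{ an absolute constant.}
\]

\begin{theorem}\label{ThmDbar}
For $q\in L^2$ and $f\in\dot H^{-\frac12}$, the equation $\db u+q\ol u=f$ has exactly one solution $u\in\dot H^{\frac12}$, and
\[
\|u\|_{\dot H^{\frac12}}\le C(\|q\|_2)\|f\|_{\dot H^{-\frac12}} .
\]
\end{theorem}

The best constant on the ball $\|q\|_2\le R$ is at least $ce^{R^2/\pi}$; see Remark \ref{RemSharp}.

The transform $\cS$ originates in the work of Fokas and Ablowitz \cite{FA} and of Beals and Coifman \cite{BC,BC89}, who established the inversion formula and the Plancherel identity in the Schwartz class. Sung \cite{Sun} treated potentials under integrability conditions on $q$ and $\hat q$, and Brown \cite{Bro} treated small potentials in $L^2$. Large potentials in weighted Sobolev spaces were handled by Perry \cite{Per}, by Astala, Faraco and Rogers \cite{AFR}, and by Brown, Ott and Perry \cite{BOP}. The full $L^2$ result is \cite[Theorem 1.2]{NRT}. It has since been applied to the modified Novikov-Veselov equation \cite{NPT}, and we are not aware of a second proof. We prove it in the following form, in which $M$ is the centered Hardy-Littlewood maximal operator and $\cS'(q)$ is the real-linear differential of $\cS$ at $q$.

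\begin{theorem}\label{ThmMain}
The map $\cS$ is a real analytic, and in particular $C^1$, diffeomorphism of $L^2(\R^2)$. For all $q,q_1,q_2\in L^2$ it has these properties:
\begin{enumerate}
\item Plancherel identity: $\|\cS q\|_2=\|q\|_2$.
\item Pointwise bound: $|\cS q(k)|\le C(\|q\|_2)M\hat q(k)$ for a.e.\ $k$.
\item Bi-Lipschitz bound: with $L=C(\|q_1\|_2)C(\|q_2\|_2)$,
\[
L^{-1}\|\cS q_1-\cS q_2\|_2\le\|q_1-q_2\|_2\le L\|\cS q_1-\cS q_2\|_2 .
\]
\item Derivative bound: $\|\cS'(q)\|_{L^2\to L^2}\le C(\|q\|_2)$.
\item Inversion: $\cS^{-1}=\cS$.
\item Symplectic property: $\omega_2(\cS'(q)q_1,\cS'(q)q_2)=\omega_1(q_1,q_2)$, where
\[
\omega_1(q_1,q_2)=-\Im\int q_1\ol{q_2}\,dz,\qquad \omega_2(t_1,t_2)=-\Im\int\ol{t_1}\,t_2\,dk .
\]
\end{enumerate}
\end{theorem}

We do not revisit the applications in \cite{NRT}. We note only that the space-time, pointwise and stability bounds for \eqref{DSII} in \cite[Theorem 1.4]{NRT} are derived there from Theorem \ref{ThmMain} and a Strichartz estimate, so their constants also take the form $Ae^{AR^2}$.

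\subsection{The Method and Its Sources}
In \cite{NRT}, Theorem \ref{ThmDbar} is proved by contradiction. The proof combines the Fredholm alternative, induction on $\|q\|_2$, G\'erard's profile decomposition \cite{Ger}, a multiplier theorem in Besov spaces, and a construction of approximate solutions from the separate profiles. It gives no value for $C(R)$. Properties (1) and (5) then rest on the Schwartz class theory of \cite{BC}. Our proof differs in two main respects.

First, we write $q\ol u=au$ with $|a|\le|q|$ and solve the equation with the integrating factor $e^\phi$, where $\db\phi=a$. The function $\phi$ is not bounded in terms of $\|a\|_2$. However, only the differences $\phi(z)-\phi(w)$ enter the solution formula, and these grow like the square root of a logarithm. Their exponential therefore costs only a small power of $|z-w|Ma$, which the Hardy-Littlewood-Sobolev inequality absorbs. This argument, Lemma \ref{LemPhase} and Proposition \ref{PropKey}, replaces the concentration compactness analysis.

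Second, we estimate the Jost solutions in $L^4(\C^2)$, a space that is symmetric in $z$ and $k$. Uniqueness in $L^4$ then shows that $q$ and $\cS q$ have the same Jost solutions, up to exchanging the variables. Inversion and the Plancherel identity follow in a few lines, with no large $k$ expansion and no smoothness or decay of $\cS q$.

Several ingredients are borrowed. The integrating factor is the similarity principle of Bers and Vekua \cite{Vek}. It is applied in \cite[Lemma 3.2]{NRT} to a subcritical part of $q$ to prove uniqueness, and Chen \cite{Che} uses it for KP-II with coefficients of bounded Riesz potential. Baratchart, Borichev and Chaabi \cite{BBC} developed it for $L^2$ coefficients on bounded domains, through exponentials of $W^{1,2}$ functions. The splitting in Lemma \ref{LemPhase} is the one in Hedberg's proof \cite{Hed} of Trudinger's inequality \cite{Tru}. Proposition \ref{PropKey} can be read as a weighted inequality of Muckenhoupt-Wheeden type \cite{MW}, though we use no theory of weights. In the same spirit, Di Plinio, Green and Wick \cite{DGW} replaced compactness by weighted estimates for the Beltrami resolvent.

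Lemma \ref{LemOsc} is \cite[Corollary 2.2]{NRT}. We prove it with a Gaussian cutoff, a routine variant for which we claim no novelty; compare the lectures \cite{Per2}. The integration by parts \eqref{P2} is the mechanism of the pseudo-differential theorem of \cite{NRT}. The equations in $k$ are classical \cite{FA,BC}. The difference formula \eqref{diff} and its use for (6) come from \cite[Section 4]{NRT}, which extends \cite{BC}. All of these statements are proved below, and the only results quoted are the textbook facts at the start of Section \ref{SecEst}.

%======================================================================
\section{Estimates on the Cauchy Transform}\label{SecEst}
%======================================================================

We write $\lesssim$ for inequality up to an absolute constant. The symbol $C_q$ stands for $Ae^{A\|q\|_2^2}$, where the absolute constant $A\ge1$ may increase from line to line. Thus $C_q$ absorbs its own powers and powers of $\|q\|_2$.

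Besides the linear Plancherel theorem, we use the following facts; see \cite{LL,Ste}. The operator $M$ is bounded on $L^2$, and for radial nonincreasing $\kappa\ge0$,
\begin{equation}\label{radial}
\int\kappa(w)|f(z-w)|\,dw\le\|\kappa\|_1Mf(z).
\end{equation}
The Hardy-Littlewood-Sobolev inequality states that, for $0<\lambda<2$ and $1<s,t<\infty$,
\begin{equation}\label{HLS}
\iint\frac{|g(z)||f(w)|}{|z-w|^\lambda}\,dz\,dw\le c_{\lambda,s}\|g\|_s\|f\|_t
\qquad\text{if }\ \frac1s+\frac1t+\frac\lambda2=2 .
\end{equation}
It contains the embeddings $\dot H^{\frac12}\subset L^4$ and $L^{\frac43}\subset\dot H^{-\frac12}$. It also shows that the Cauchy transform
\[
\Icb f(z)=\frac1\pi\int\frac{f(w)}{z-w}\,dw
\]
is bounded from $L^{\frac43}$ to $L^4$. Since an entire function in $L^4$ vanishes, $\Icb f$ is the only solution in $L^4$ of $\db u=f$. Finally, Fubini's theorem gives
\begin{equation}\label{anti}
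\int f\,\Icb g=-\int g\,\Icb f,\qquad f,g\in L^{\frac43}.
\end{equation}

Our first estimate controls the integrating factor.

\begin{lemma}\label{LemPhase}
Let $a\in C_c^\infty$ and $\phi=\Icb a$. Then for all $z,w\in\C$,
\[
e^{|\phi(z)-\phi(w)|}\lesssim e^{8\pi\|a\|_2^2}\Big(1+|z-w|^{\frac14}\big(Ma(z)^{\frac14}+Ma(w)^{\frac14}\big)\Big).
\]
\end{lemma}

\begin{proof}
We may assume $a\not\equiv0$ and $\ell=|z-w|>0$. If $|\zeta-z|\le|\zeta-w|$ then $\ell+|\zeta-z|\le3|\zeta-w|$, and likewise with $z$ and $w$ exchanged. As $3<\pi$, it follows that
\[
|\phi(z)-\phi(w)|\le\frac1\pi\int\frac{\ell\,|a(\zeta)|\,d\zeta}{|\zeta-z||\zeta-w|}\le J(z)+J(w),
\qquad J(z):=\int\frac{\ell\,|a(z-\zeta)|}{|\zeta|(\ell+|\zeta|)}\,d\zeta .
\]
Split $J(z)$ at $|\zeta|=\rho:=1/Ma(z)$. By \eqref{radial}, the inner part is at most $2\pi\rho Ma(z)=2\pi$. For the outer part we use Cauchy-Schwarz and
\[
\int_{|\zeta|>\rho}\frac{\ell^2\,d\zeta}{|\zeta|^2(\ell+|\zeta|)^2}\le2\pi\int_\rho^\infty\frac{\ell\,dr}{r(\ell+r)}=2\pi\log\Big(1+\frac\ell\rho\Big).
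\]
Together with $xy\le2x^2+\frac18y^2$, this gives
\[
J(z)\le2\pi+\|a\|_2\sqrt{2\pi\log(1+\ell Ma(z))}\le2\pi+4\pi\|a\|_2^2+\tfrac18\log(1+\ell Ma(z)).
\]
Add the same bound for $J(w)$ and exponentiate.
\end{proof}

The second estimate captures the oscillation in \eqref{jost}.

\begin{lemma}\label{LemOsc}
For $f\in C_c^\infty$ and all $z,k\in\C$ we have $|\Icb(e_{-k}f)(z)|^2\le4\pi Mf(z)M\hat f(k)$.
\end{lemma}

\begin{proof}
For every $r>0$,
\[
\frac{1-e^{-|z|^2/r^2}}{\pi z}=\frac1{\pi^2i}\int e_\xi(z)\frac{e^{-r^2|\xi|^2}}{\ol\xi}\,d\xi ,
\]
because both sides vanish at infinity and have $\db$ derivative $(\pi r^2)^{-1}e^{-|z|^2/r^2}$. Convolving with $e_{-k}f$, we obtain
\[
\Icb(e_{-k}f)(z)=\frac1\pi\int\frac{e^{-|w|^2/r^2}}{w}(e_{-k}f)(z-w)\,dw-\frac1\pi\int e_\xi(z)\frac{e^{-r^2|\xi|^2}}{\ol\xi}\hat f(k+\xi)\,d\xi .
\]
By \eqref{radial}, the modulus of the right side is at most $\sqrt\pi\,\big(rMf(z)+r^{-1}M\hat f(k)\big)$. Now minimize in $r$.
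\end{proof}

From now on $X=L^4(\C^2,dz\,dk)$.

\begin{corollary}\label{CorH}
The map $Hf(z,k)=\Icb(e_{-k}f)(z)$ extends from $C_c^\infty$ to a bounded operator $H:L^2\to X$. For $f\in L^2$ and a.e.\ $k$,
\begin{equation}\label{Hk}
\db Hf(\cdot,k)=e_{-k}f,\qquad\|Hf(\cdot,k)\|_4^2\lesssim\|f\|_2M\hat f(k).
\end{equation}
\end{corollary}

\begin{proof}
For $f\in C_c^\infty$, square Lemma \ref{LemOsc} and integrate in $z$ to get \eqref{Hk}. Integrating also in $k$ gives $\|Hf\|_X\lesssim\|f\|_2$. If $f_n\to f$ in $L^2$, then along a subsequence $Hf_n(\cdot,k)\to Hf(\cdot,k)$ in $L^4$ and $M\hat f_n(k)\to M\hat f(k)$ for a.e.\ $k$. Hence \eqref{Hk} persists.
\end{proof}

%======================================================================
\section{An Integrating Factor and a d-bar Problem}\label{SecDbar}
%======================================================================

This section contains the proof of Theorem \ref{ThmDbar}. The central step is an a priori bound for a complex-linear equation.

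\begin{proposition}\label{PropKey}
If $a\in L^2$, $u\in L^4$ and $\db u\in L^{\frac43}$, then
\begin{equation}\label{key}
\|u\|_4\le C_a\|\db u+au\|_{\frac43}.
\end{equation}
\end{proposition}

\begin{proof}
We have $u=\Icb F$ with $F=\db u$, and both sides of \eqref{key} are continuous in $(a,F)\in L^2\times L^{\frac43}$. So we may assume $a,F\in C_c^\infty$. Then $f=\db u+au\in C_c^\infty$, and $\phi=\Icb a$ is smooth and bounded. Since $e^\phi u\in L^4$ and $\db(e^\phi u)=e^\phi f$,
\[
u(z)=\frac1\pi\int\frac{e^{\phi(w)-\phi(z)}}{z-w}f(w)\,dw .
\]
For $g\in L^{\frac43}$, Lemma \ref{LemPhase} therefore gives
\[
\int|ug|\le C_a\iint\Big(\frac1{|z-w|}+\frac{Ma(z)^{\frac14}+Ma(w)^{\frac14}}{|z-w|^{\frac34}}\Big)|g(z)||f(w)|\,dz\,dw .
\]
Apply \eqref{HLS} to the three terms, with $(\lambda,s,t)$ equal to $(1,\frac43,\frac43)$, $(\frac34,\frac87,\frac43)$ and $(\frac34,\frac43,\frac87)$ respectively. By H\"older's inequality,
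\[
\|(Ma)^{\frac14}g\|_{\frac87}\le\|Ma\|_2^{\frac14}\|g\|_{\frac43}\lesssim\|a\|_2^{\frac14}\|g\|_{\frac43},
\]
and the same holds for $f$. Thus $\int|ug|\le C_a\|f\|_{\frac43}\|g\|_{\frac43}$, and \eqref{key} follows by duality.
\end{proof}

For $p\in L^2$ let $K_pu=\Icb(p\ol u)$. This is a real-linear operator on $L^4$ of norm $\lesssim\|p\|_2$.

\begin{corollary}\label{CorInv}
The operator $I+K_p$ is invertible on $L^4$, and
\begin{equation}\label{lower}
\|u\|_4\le C_p\|u+tK_pu\|_4,\qquad u\in L^4,\quad -1\le t\le1 .
\end{equation}
\end{corollary}

\begin{proof}
Since $tK_p=K_{tp}$, it is enough to prove \eqref{lower} for $t=1$. Put $v=K_pu$ and $h=u+v$, so that $\db v+p\ol v=p\ol h$. Let $a=p\ol v/v$ where $v\ne0$, and $a=0$ elsewhere. Then $av=p\ol v$ and $|a|\le|p|$. Proposition \ref{PropKey} gives $\|v\|_4\le C_p\|p\ol h\|_{\frac43}\le C_p\|h\|_4$, and \eqref{lower} follows because $u=h-v$.

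By \eqref{lower} and a Neumann series, invertibility passes from $I+tK_p$ to $I+t'K_p$, for $t,t'\in[-1,1]$, whenever $|t-t'|\,C_p\|K_p\|<1$. Finitely many such steps lead from $t=0$ to $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDbar}]
The Fourier multiplier $\db$ is an isomorphism from $\dot H^{\frac12}$ onto $\dot H^{-\frac12}$. Let $h\in\dot H^{\frac12}\subset L^4$ solve $\db h=f$. For $u\in L^4$, the equation $\db u+q\ol u=f$ is equivalent to $u+K_qu=h$. It therefore has exactly one solution in $L^4$, and $\|u\|_4\le C_q\|f\|_{\dot H^{-\frac12}}$. Since $q\ol u\in L^{\frac43}\subset\dot H^{-\frac12}$, the function $u=h-K_qu$ lies in $\dot H^{\frac12}$, with
\[
\|u\|_{\dot H^{\frac12}}\lesssim\|f\|_{\dot H^{-\frac12}}+\|q\|_2\|u\|_4\le C_q\|f\|_{\dot H^{-\frac12}}.\qedhere
\]
\end{proof}

\begin{remark}\label{RemSharp}\normalfont
The growth of the constant in Theorem \ref{ThmDbar} is optimal up to the value of $A$. For $0<\delta<1$, let $\phi=\log\max(|z|,\delta)$ on the unit disc and $\phi=0$ outside it. Fix a real $\chi\in C_c^\infty$ equal to $1$ on the unit disc, and set $q=\db\phi$, $u=\chi e^{-\phi}$. Then $\db u+q\ol u=\db\chi$ does not depend on $\delta$, whereas
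\[
\|q\|_2^2=\frac\pi2\log\frac1\delta,\qquad\|u\|_{\dot H^{\frac12}}\gtrsim\|u\|_4\ge\delta^{-\frac12}=e^{\|q\|_2^2/\pi}.
\]
\end{remark}

%======================================================================
\section{The Scattering Transform}\label{SecS}
%======================================================================

We now prove Theorem \ref{ThmMain}. Call $(\mu,\nu)$ a \emph{Jost pair} of $p\in L^2$ if
\begin{equation}\label{pair}
\db\mu=p\ol\nu,\qquad\db\nu=p\ol\mu,\qquad\mu-1,\ \nu\in L^4 .
\end{equation}
For $p=e_{-k}q$ this is \eqref{jost}, with $m_\pm=\mu\pm\nu$. Applying Corollary \ref{CorInv} to $u\pm v$, we see that
\begin{equation}\label{uniq}
u,v\in L^4,\quad\db u=p\ol v,\quad\db v=p\ol u\qquad\Longrightarrow\qquad u=v=0 .
\end{equation}
In particular, $p$ has at most one Jost pair. We begin with existence.

\begin{lemma}[Jost solutions]\label{LemJost}
For $q\in L^2$ there are functions $\mu_q\in1+X$ and $\nu_q\in X$ such that, for a.e.\ $k$, $(\mu_q,\nu_q)(\cdot,k)$ is the Jost pair of $e_{-k}q$ and
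\begin{equation}\label{nuk}
\|\nu_q(\cdot,k)\|_4^2\le C_qM\hat q(k).
\end{equation}
The map $q\mapsto(\mu_q-1,\nu_q)$ is real analytic from $L^2$ to $X\times X$. Its value and its differential at $q$ have norm at most $C_q$.
\end{lemma}

\begin{proof}
Define $\cK_q$ on $X$ by $(\cK_qu)(\cdot,k)=K_{e_{-k}q}\big(u(\cdot,k)\big)$. It is real-linear in $q$, with norm $\lesssim\|q\|_2$. Taking the $L^4(dk)$ norm of \eqref{lower} shows that the same inequality holds for $\cK_q$ on $X$. As in Corollary \ref{CorInv}, $I\mp\cK_q$ is therefore invertible on $X$, and the inverse has norm at most $C_q$. Put
\[
r_\pm=\pm(I\mp\cK_q)^{-1}Hq,\qquad\mu_q=1+\tfrac12(r_++r_-),\qquad\nu_q=\tfrac12(r_+-r_-).
\]
By \eqref{Hk}, $m_\pm=1+r_\pm$ solves \eqref{jost} for a.e.\ $k$. The bound \eqref{nuk} follows from \eqref{lower} at fixed $k$ and from \eqref{Hk}. Operator inversion is analytic, so $r_\pm$ is analytic in $q$. Its derivative in the direction $f$ is $\pm(I\mp\cK_q)^{-1}(Hf+\cK_fr_\pm)$, which has norm at most $C_q\|f\|_2$.
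\end{proof}

Next we give meaning to \eqref{defS}. For $f\in L^2$ with compact support, let
\begin{equation}\label{P1}
P_qf(k)=\frac1{\pi i}\int e_k(z)\ol{f(z)}\mu_q(z,k)\,dz .
\end{equation}

\begin{lemma}\label{LemS}
The operator $P_q$ extends to a bounded antilinear operator on $L^2$, so that \eqref{defS} converges in $L^2$ to $\cS q=P_qq$. The map $\cS:L^2\to L^2$ is real analytic and satisfies (2) and (4) of Theorem \ref{ThmMain}.
\end{lemma}

\begin{proof}
For a.e.\ $k$ we have $\mu_q-1=\Icb(e_{-k}q\ol{\nu_q})$ and $\Icb(e_k\ol f)=(H\ol f)(\cdot,-k)$. Hence \eqref{anti} turns \eqref{P1} into
\begin{equation}\label{P2}
P_qf(k)=\ol{\hat f(k)}-\frac1{\pi i}\int(H\ol f)(z,-k)\,e_{-k}(z)q(z)\ol{\nu_q(z,k)}\,dz .
\end{equation}
This formula makes sense for every $f\in L^2$. Indeed, the modulus of the integral is at most
\begin{equation}\label{holder}
\|(H\ol f)(\cdot,-k)\|_4\,\|q\|_2\,\|\nu_q(\cdot,k)\|_4 ,
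\end{equation}
whose $L^2(dk)$ norm is $\lesssim\|f\|_2\|q\|_2\|\nu_q\|_X$. Thus $\cS q-\ol{\hat q}$ is a bounded real-trilinear expression in $(q,q,\nu_q)\in L^2\times L^2\times X$. Analyticity and (4) now follow from Lemma \ref{LemJost}.

For (2), take $f=q$ and note that $|\hat{\ol q}(-k)|=|\hat q(k)|$. By \eqref{Hk} and \eqref{nuk}, the quantity \eqref{holder} is at most $C_qM\hat q(k)$. Since $|\hat q|\le M\hat q$ a.e., (2) follows.
\end{proof}

The remaining properties come from a symmetry between the two variables.

\begin{lemma}[Exchange of variables]\label{LemSym}
Let $q\in L^2$ and $\s=\cS q$. Then for a.e.\ $(z,k)$,
\begin{equation}\label{sym}
\mu_\s(k,z)=\mu_q(z,k),\qquad\nu_\s(k,z)=e_{-k}(z)\ol{\nu_q(z,k)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_q$ and $\nu=\nu_q$. We claim that, as distributions on $\C^2$,
\begin{equation}\label{keq}
\dkb\mu=\s\nu,\qquad\dkb(e_{-k}\ol\nu)=e_{-k}\s\ol\mu .
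\end{equation}
Granting this, Fubini's theorem shows that for a.e.\ $z$ the functions $\mu$ and $e_{-k}\ol\nu$, regarded as functions of $k$, form a Jost pair of $e_{-z}\s$. Uniqueness then gives \eqref{sym}.

By Lemmas \ref{LemJost} and \ref{LemS}, the functions $\mu$, $\nu$, $\s\mu$ and $\s\nu$ depend continuously on $q\in L^2$ as elements of $L^1_{loc}(\C^2)$. So it suffices to prove \eqref{keq} for $q\in C_c^\infty$. In that case $p=e_{-k}q$ is a smooth function of $k$ with values in $L^2\cap L^{\frac43}$. Hence $m_\pm-1=\pm(I\mp K_p)^{-1}\Icb p$ is a smooth function of $k$ with values in $L^4$. Differentiating \eqref{pair}, with $\partial_kp=-izp$ and $\dkb p=-i\ol zp$, we find
\[
\db(\dkb\mu)=p\,\ol{(\partial_k+iz)\nu},\qquad\db\big((\partial_k+iz)\nu\big)=p\,\ol{\dkb\mu}.
\]
It follows that
\[
u=\dkb\mu-\s\nu,\qquad v=(\partial_k+iz)\nu-\ol\s\mu
\]
satisfy $\db u=p\ol v$ and $\db v=p\ol u$. Clearly $u\in L^4$. Since $\nu=\Icb(p\ol\mu)$ and $\frac z{z-w}=1+\frac w{z-w}$,
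\[
iz\nu=\frac i\pi\int p\ol\mu+i\,\Icb(zp\ol\mu)=\ol\s+i\,\Icb(zp\ol\mu)\in\ol\s+L^4,
\]
so $v\in L^4$ as well. By \eqref{uniq}, $u=v=0$, which is \eqref{keq}.
\end{proof}

\begin{corollary}\label{CorPlan}
Properties (1), (3) and (5) hold, and $\cS$ is a real analytic diffeomorphism of $L^2$.
\end{corollary}

\begin{proof}
Let $\s=\cS q$ and $q'=\cS\s$. Two applications of \eqref{sym} give $\mu_{q'}=\mu_q$ and $\nu_{q'}=\nu_q$. The second equation in \eqref{pair} then yields $(q-q')(z)\ol{\mu_q(z,k)}=0$ for a.e.\ $(z,k)$. For a.e.\ $z$ the function $\mu_q(z,\cdot)$ belongs to $1+L^4$, and so is not the zero function. Therefore $q'=q$. This proves (5), and with Lemma \ref{LemS} it shows that $\cS$ is an analytic diffeomorphism.

For $f,g\in L^2$ with compact support, \eqref{P1}, \eqref{sym} and Fubini's theorem give
\[
\int\ol g\,P_qf\,dk=\frac1{\pi i}\iint e_k(z)\ol{f(z)}\,\ol{g(k)}\,\mu_q(z,k)\,dz\,dk=\int\ol f\,P_\s g\,dz .
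\]
By continuity the outer expressions agree for all $f,g\in L^2$. The choice $f=q$, $g=\s$ gives $\|\s\|_2^2=\|q\|_2^2$, which is (1).

Integrating (4) along the segment from $q_1$ to $q_2$ gives the first inequality in (3). Applying that inequality to $\cS q_1$ and $\cS q_2$, and using (1) and (5), gives the second.
\end{proof}

Only (6) is left. For it we need a formula for $\cS'$. Set
\[
\tilde\mu_q(z,k)=\mu_{\ol q}(z,-k),\qquad\tilde\nu_q(z,k)=\nu_{\ol q}(z,-k),
\]
which for a.e.\ $k$ is the Jost pair of $\ol{e_{-k}q}$, and define
\[
\alpha_q=e_k\,\mu_q\ol{\tilde\mu_q},\qquad\beta_q=e_{-k}\,\ol{\nu_q}\,\tilde\nu_q .
\]
By Lemma \ref{LemJost}, $\alpha_q$ and $\beta_q$ lie in $L^2_{loc}(\C^2)$ and depend continuously on $q\in L^2$.

\begin{lemma}[The differential]\label{LemDiff}
Let $q\in L^2$ and $\s=\cS q$.

a) For $f,g\in C_c^\infty$,
\begin{equation}\label{dS}
\int\ol g\,\cS'(q)f\,dk=\frac1{\pi i}\iint\Big(\alpha_q(z,k)\ol{f(z)}-\beta_q(z,k)f(z)\Big)\ol{g(k)}\,dz\,dk .
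\end{equation}

b) For a.e.\ $(z,k)$ we have $\alpha_\s(k,z)=\alpha_q(z,k)$ and $\beta_\s(k,z)=\ol{\beta_q(z,k)}$.
\end{lemma}

\begin{proof}
a) Let $q_1,q_2\in C_c^\infty$, fix $k$, and put $p_j=e_{-k}q_j$. Let $(\mu,\nu)$ be the Jost pair of $p_1$, and $(\tilde\mu,\tilde\nu)$ that of $\ol{p_2}$. Each of $\mu-1$, $\nu$, $\tilde\mu-1$, $\tilde\nu$ is the Cauchy transform of its $\db$ derivative, so \eqref{anti} gives
\[
\int(\tilde\mu-1)\,\db\nu+\nu\,\db\tilde\mu=0,\qquad\int(\mu-1)\,\db\tilde\nu+\tilde\nu\,\db\mu=0 .
\]
Inserting the equations \eqref{pair} and conjugating the first identity, we get
\begin{equation}\label{two}
\int\ol{p_1}\,\mu=\int\ol{p_1}\,\mu\ol{\tilde\mu}+p_2\,\ol\nu\tilde\nu,\qquad
\int\ol{p_2}\,\ol{\tilde\mu}=\int\ol{p_2}\,\mu\ol{\tilde\mu}+p_1\,\ol\nu\tilde\nu .
\end{equation}
The two left sides are $\pi i\,\cS q_1(k)$ and $-\pi i\,\ol{\cS\ol{q_2}(-k)}$. When $q_1=q_2=q$ the right sides coincide, so
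\begin{equation}\label{conj}
\cS\ol q(-k)=-\ol{\cS q(k)} .
\end{equation}
By continuity, \eqref{conj} holds for all $q\in L^2$. Subtracting the identities \eqref{two} now gives
\begin{equation}\label{diff}
\cS q_1(k)-\cS q_2(k)=\frac1{\pi i}\int\ol{(p_1-p_2)}\,\mu\ol{\tilde\mu}-(p_1-p_2)\,\ol\nu\tilde\nu\;dz .
\end{equation}
Take $q_2=q\in C_c^\infty$ and $q_1=q+tf$ with $t$ real. Integrate against $\ol g$, divide by $t$ and let $t\to0$. This proves \eqref{dS} for $q\in C_c^\infty$, and both sides of \eqref{dS} are continuous in $q\in L^2$.

b) By Lemma \ref{LemSym} applied to $\ol q$, for a.e.\ $z$ the functions $\mu_{\ol q}$ and $e_{-k}\ol{\nu_{\ol q}}$ of the variable $k$ form the Jost pair of $e_{-z}\cS\ol q$. The reflection $k\mapsto-k$ takes the Jost pair of $p(k)$ to that of $-p(-k)$. In view of \eqref{conj}, $\tilde\mu_q$ and $e_k\ol{\tilde\nu_q}$ thus form the Jost pair of $\ol{e_{-z}\s}$. By uniqueness,
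\[
\tilde\mu_\s(k,z)=\tilde\mu_q(z,k),\qquad\tilde\nu_\s(k,z)=e_k(z)\ol{\tilde\nu_q(z,k)} .
\]
Substituting these identities and \eqref{sym} into the definitions of $\alpha_\s$ and $\beta_\s$ proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
After Lemma \ref{LemS} and Corollary \ref{CorPlan}, it remains to prove (6). Let $\s=\cS q$ and $f,g\in C_c^\infty$. We apply \eqref{dS} at $q$ and at $\s$, and subtract. By Lemma \ref{LemDiff} b) the terms containing $\alpha$ cancel, leaving
\[
\int\ol g\,\cS'(q)f\,dk-\int\ol f\,\cS'(\s)g\,dz=-\frac2\pi\Im\iint\beta_q(z,k)f(z)\ol{g(k)}\,dz\,dk .
\]
The right side is real. Hence, by density,
\[
\Im\int\ol g\,\cS'(q)f\,dk=\Im\int\ol f\,\cS'(\s)g\,dz\qquad\text{for all }f,g\in L^2 .
\]
Differentiating $\cS\circ\cS=I$ gives $\cS'(\s)\cS'(q)=I$. With $f=q_2$ and $g=\cS'(q)q_1$, the last identity becomes $\omega_2(\cS'(q)q_1,\cS'(q)q_2)=\omega_1(q_1,q_2)$.
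\end{proof}

\end{document}
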